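\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\begin{document}
\title[Sharp inequalities under high order moment conditions]
{Sharp Moser-Trudinger and logarithmic Hardy-Littlewood-Sobolev inequalities under high order moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $n\ge3$ and all large $m$, we find the sharp logarithmic
Hardy-Littlewood-Sobolev inequality, and the Moser-Trudinger inequality dual
to it, for densities on $S^n$ whose moments vanish up to order $m$. The gain is
exactly the Delsarte-Goethals-Seidel number, and no additive constant is
needed. On $S^2$ we obtain four fifths of this gain.
\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be the uniform probability measure on $S^n$. Integrals and norms
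refer to $\sigma$ unless another measure is shown. Write $u_l$ for the spherical
harmonic component of degree $l$ of a function $u$, and put
$$
\gamma_l=l(l+1)\cdots(l+n-1),\qquad
Q_m(u)=\frac{n}{2(n-1)!}\sum_{l>m}\gamma_l\|u_l\|_2^2 .
$$
Thus $Q_0(u)=\int|\nabla u|^2$ on $S^2$, and $Q_0$ is a multiple of the Paneitz
energy on $S^4$. The inequality of Moser, Onofri and Beckner
(\cite{Mo}, \cite{On}, \cite{Be}) says that
\begin{equation}\label{MT}
\int e^{nu}\le C\exp\Big\{\alpha Q_0(u)+n\int u\Big\}
\end{equation}
holds with $\alpha=C=1$. A smaller $\alpha$ becomes possible when $e^{nu}$ is
forced to spread over the sphere. The classical way to force this is to take
$u$ in
$$
O_m=\{u\in H^{n/2}(S^n)\ :\ (e^{nu})_l=0\ \mbox{ for }1\le l\le m\}.
$$

On the circle, Widom \cite{Wi} deduced from Szeg\H{o}'s theory of Toeplitz
determinants that (\ref{MT}) holds on $O_m$ with $\alpha=1/(m+1)$ and $C=1$.
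For $n=2$ and $m=1$, Aubin \cite{Au} obtained every $\alpha>1/2$. Ni and Zhu
\cite{NZ} reached $\alpha=1/2$ and left open whether $C=1$, a question that
goes back to Chang and Yang \cite{CY}. Gui and Moradifam \cite{GM} proved that
$C=1$, and Gui, Li, Wei and Ye \cite{GLWY} did the same for $n\ge3$.

Chang and Hang \cite{CH} began the search for an analogue of Widom's whole
sequence of inequalities. They, and Hang \cite{Ha} in higher dimensions,
obtained every $\alpha>1/N_m$, where $N_m$ is the least number of nodes in a
positive cubature formula of degree $m$. Zhou and Zou \cite{ZZ} recently
reached $\alpha=1/N_m$. In these results $C$ is not determined, and $N_m$ itself is
known only in a few cases. For $n=m=2$, a perturbation argument in \cite{CH}
gives $C=1$ with some $\alpha<1/2$.

The dual problem concerns the set $\Gamma_m$ of probability densities $\rho$
of finite entropy with $\rho_l=0$ for $1\le l\le m$. Let
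$$
\Ent(\rho)=\int\rho\ln\rho,\qquad
L(\rho)=\sum_{l\ge1}\frac{n!}{2\gamma_l}\|\rho_l\|_2^2 .
$$
The numbers $n!/(2\gamma_l)$ are the eigenvalues of the kernel $-n\ln|x-y|$, so
$L(\rho)$ is the logarithmic energy of $\rho-1$. The logarithmic
Hardy-Littlewood-Sobolev inequality (\cite{Be}, \cite{CL}) reads $\Ent\ge L$.
On $S^2$ one has $\Ent\ge2L$ on $\Gamma_1$. This is due to Andreasson, Berman
and Svensson, and to Ghosh, Karmakar, Sinha and Verma; see \cite{GKSV}. The
latter authors also showed that $\Ent-\beta L$ is bounded below on $\Gamma_m$
when $n=2$ and $\beta<(\lfloor m/2\rfloor+1)^2$.

Under the constraint, the exact dual of $\Ent\ge\beta L$ is (\ref{MT}) with
$\alpha=1/\beta$, $C=1$, and with $Q_0$ replaced by the smaller energy $Q_m$.
Li and Sun \cite{LS} proved a sharp pair of inequalities of this type on the CR
sphere, for holomorphic moments, by Hardy space methods. As they point out,
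sharp inequalities under higher moment conditions on real spheres have remained
open in general. There are two things to decide.

\medskip
{\it\noindent (I): What is the largest $\beta$ for which $\Ent-\beta L$ is
bounded below on $\Gamma_m$?}

\medskip
{\it\noindent (II): For this $\beta$, is the uniform density the minimizer?}
\medskip

We answer both questions in every dimension $n\ge3$ for all but finitely many
$m$. The answer is given by the Delsarte-Goethals-Seidel number \cite{DGS}
$$
D=D(n,m)=\binom{n+\lfloor m/2\rfloor}{n}+\binom{n+\lceil m/2\rceil-1}{n}.
$$
Note that $D(1,m)=m+1$, $D(n,1)=2$ and $D(2,m)=\lfloor(m+2)^2/4\rfloor$.

\begin{theorem}\label{th1}
For each $n\ge3$ there is an $m_0(n)$ such that, for all $m\ge m_0(n)$,
\begin{align}
\Ent(\rho)&\ge D\,L(\rho) &&\mbox{for all }\rho\in\Gamma_m,\label{dual}\\
\int e^{nu}&\le\exp\Big\{\frac1D\,Q_m(u)+n\int u\Big\}
&&\mbox{for all }u\in O_m.\label{primal}
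\end{align}
Equality holds only for constant $\rho$ and $u$. In neither inequality can $D$
be replaced by a larger number, even if one allows an additive constant in
$(\ref{dual})$ or a multiplicative constant in $(\ref{primal})$.
\end{theorem}

On $S^2$ our method falls short of $D$ by a fixed factor.

\begin{theorem}\label{th2}
Let $n=2$. For all large $m$, $(\ref{dual})$ and $(\ref{primal})$ hold with
$\frac45D$ in place of $D$. They fail if $D$ is replaced by any larger number.
\end{theorem}

A cubature formula with $D$ nodes is a tight design, and there are none when
$n\ge2$ and $m>11$ (\cite{BD}). So the answer to (I) is an explicit number
strictly smaller than $N_m$. Since $Q_m\le Q_0$, the theorems also give
(\ref{MT}) on $O_m$ with $C=1$ and $\alpha=O(m^{-n})$ in every dimension
$n\ge2$. This order is optimal: expanding along a harmonic of degree $m+1$ shows
that $C=1$ requires $\alpha\ge n!/\gamma_{m+1}$.

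The argument of \cite{NZ} removes the Lagrange multipliers by the Kazdan-Warner
identity, which does not suffice when $m\ge2$. We use no Euler-Lagrange
equation. The moment conditions turn both the entropy and the energy into
integrals over pairs of points, with integrands depending on $\rho$ only through
$\rho(x)\rho(y)$. Convexity in one variable then compares them
(Lemma \ref{entropy}). The logarithmic kernel is put into the required form by
Hermite interpolation, a device from the linear programming bounds for energy
(\cite{Yu}, \cite{CK}). Nonnegative polynomials are used to bound local mass in
\cite{ZZ} and \cite{LS}, and a pair representation of the entropy with weight
$1-x\cdot y$ appears in \cite{GKSV}.

\section{Proof of the theorems}
Fix $n\ge2$ and a point $e\in S^n$, and put $\nu=n/2$. Let $\theta=1$ if
$n\ge3$ and $\theta=4/5$ if $n=2$. A function $f$ on $[-1,1]$ is identified with
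the function $f(e\cdot y)$ and with the kernel $f(x\cdot y)$. Write
$c=(1+t)/2$ and $k=\lfloor m/2\rfloor$. In terms of Jacobi polynomials, define
$$
\phi(t)=D\bigg(\frac{P_k^{(\nu,\nu-1)}(t)}{P_k^{(\nu,\nu-1)}(1)}\bigg)^2\quad(m=2k),
\qquad
\phi(t)=Dc\,\bigg(\frac{P_k^{(\nu,\nu)}(t)}{P_k^{(\nu,\nu)}(1)}\bigg)^2\quad(m=2k+1).
$$
This is the polynomial of \cite{DGS}. It has degree $m$, its roots
$t_1\ge\dots\ge t_m$ lie in $[-1,1)$, and
$$
\phi\ge0\ \mbox{ on }[-1,1],\qquad \phi(1)=D,\qquad \int\phi=1 .
$$
The Gauss-Radau formula (for even $m$) and the Gauss-Lobatto formula (for odd
$m$) have the nodes $1,t_1,\dots,t_m$, have positive weights, and are exact in
degree $m$. Spreading each weight uniformly over its parallel gives a
probability measure
\begin{equation}\label{mu}
\mu=D^{-1}\delta_e+\mu',\qquad \mu'\ge0\mbox{ carried by }\{y:\phi(e\cdot y)=0\},
\end{equation}
which agrees with $\sigma$ on polynomials of degree at most $m$. For all
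$x\in S^n$ and $\rho\in\Gamma_m$ we therefore have
\begin{equation}\label{markov}
\int\phi(x\cdot y)\rho(y)\,d\sigma(y)=\int\phi(x\cdot y)\,d\mu(y)=1 .
\end{equation}
We shall write
$$
\langle f\rangle=\int\phi f,\qquad
B_f(\rho)=\iint f(x\cdot y)(\rho(x)-1)(\rho(y)-1).
$$
The main step is the following lemma.

\begin{lemma}\label{entropy}
Suppose that a function $g$ on $[-1,1)$ satisfies
\begin{equation}\label{hyp}
g\ge-\frac13,\qquad \langle g\rangle=0,\qquad
\langle(g-s)_+\rangle\le\frac14e^{-s}\quad\mbox{for all }s\ge0 .
\end{equation}
Then there is a continuous function $\omega\ge0$ on $(0,\infty)$, positive on
$(0,1)$, such that every continuous positive $\rho\in\Gamma_m$ satisfies
$$
B_{\phi g}(\rho)+\int\omega(\rho)\le\Ent(\rho).
$$
\end{lemma}

\begin{proof}
Let $w=\ln\rho$ and $S=(w(x)+w(y))/2$. By $\langle g\rangle=0$ and
(\ref{markov}),
$$
B_{\phi g}(\rho)=\iint\phi g\,e^{2S},\qquad
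\Ent(\rho)=\iint\phi\,Se^{2S},\qquad 1=\iint\phi\,e^{2S}.
$$
Hence
$$
B_{\phi g}(\rho)-\Ent(\rho)+1=\iint\phi\,f_g(S),\qquad\mbox{where }\
f_a(s)=(a+1-s)e^{2s}.
$$
Since $f_a''(s)=4(a-s)e^{2s}$, the function $f_a$ is convex for $s\le a$ and
concave for $s\ge a$. Its tangent at $0$ is $\ell_a(s)=a+1+(2a+1)s$.

We define a convex majorant $F_a$ of $f_a$. If $a\ge0$, let $F_a=f_a$ for
$s\le a$ and continue it by its tangent for $s\ge a$. If $a<0$, let
$F_a=\max(f_a,\ell_a)$. This function equals $\ell_a$ in a neighbourhood of
$[a,\infty)$ and is a maximum of convex functions on $(-\infty,a)$, so it is
convex too. For bounded $s$ we have $|F_a(s)|\le C(1+|a|)$, so
$\Theta(s)=\langle F_g(s)\rangle$ is finite and continuous. Now
$$
\iint\phi\,f_g(S)\le\iint\phi\,\frac{F_g(w(x))+F_g(w(y))}2=\int\Theta(w).
$$
Since $\int e^w=1$, the lemma follows with $\omega(\rho)=\rho-\Theta(\ln\rho)$
once we show that $\Theta(s)\le e^s$, strictly for $s<0$.

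We have $\Theta(0)=\langle g+1\rangle=1$ and $\Theta'(0)=\langle2g+1\rangle=1$.
For $s>0$,
$$
\Theta''(s)=4e^{2s}\langle(g-s)_+\rangle\le e^s,
$$
and so $\Theta(s)\le e^s$.

Let $s<0$. Then $\ell_0(s)\le f_0(s)$, and $\ell_a-f_a$ is affine in $a$. Thus
$$
F_a-f_a=(\ell_a-f_a)_+\le3|a|\,(\ell_{-1/3}-f_{-1/3})_+\qquad
\mbox{for }-\tfrac13\le a<0,
$$
while $F_a(s)=f_a(s)$ for $a\ge0$. Also
$3\langle g_-\rangle=3\langle g_+\rangle\le3/4$. It follows that
\begin{align*}
\Theta(s)&\le(1-s)e^{2s}+\tfrac34\big(\ell_{-1/3}(s)-f_{-1/3}(s)\big)_+\\
&=e^s\max\Big\{(1-s)e^s,\ \cosh s-\frac s2\sinh s\Big\}<e^s .
\end{align*}
In the last step we used
$\cosh s-1=\sinh s\,\tanh\frac s2<\frac s2\sinh s$.
\end{proof}

Next we construct $g$. Up to a constant, $-n\ln|x-y|$ equals
$\nu\sum_{j\ge1}c^j/j$ at $t=x\cdot y$. By the Funk-Hecke formula, the
eigenvalue of the kernel $c^j$ on harmonics of degree $l$ is
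\begin{equation}\label{FH}
a_j(l)=\frac{\Gamma(n)\Gamma(j+\nu)}{\Gamma(\nu)\Gamma(j+n)}
\prod_{i=0}^{l-1}\frac{j-i}{j+i+n},
\end{equation}
which vanishes for $l>j$. Given an integer $J>m$, we replace the first $J$ terms
of the series by a single one:
$$
\kappa=\theta D\Big(\nu\sum_{j>J}\frac{c^j}j+b_mc^J\Big),\qquad
b_m=\nu\sum_{j=m+1}^J\frac{a_j(m+1)}{j\,a_J(m+1)} .
$$
Put $M_m=\int\kappa$ and $\eta_m=\int\kappa\,d\mu'$.

\begin{lemma}\label{kernel}
There is a nondecreasing function $g$ on $[-1,1)$ such that
$\langle g\rangle=0$, $g\ge-M_m$,
\begin{equation}\label{gbound}
g\le\frac\kappa\phi-(M_m-\eta_m)_+\qquad\mbox{on }(t_1,1),
\end{equation}
and $\theta DL(\rho)\le B_{\phi g}(\rho)$ for all continuous $\rho\in\Gamma_m$.
\end{lemma}

\begin{proof}
For $j\le J$, (\ref{FH}) shows that $a_j(l)/a_J(l)$ is nonincreasing in
$l\le J$. Hence $b_ma_J(l)\ge\nu\sum_{j\le J}a_j(l)/j$ for all $l>m$. This
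gives $\theta DL(\rho)\le B_\kappa(\rho)$.

Let $H$ be the polynomial of degree less than $m$ that interpolates $\kappa$ at
$t_1,\dots,t_m$, with multiplicity. Let $A>0$ be the leading coefficient of
$\phi$. In terms of divided differences,
$$
H(t)=\sum_{i=1}^m\kappa[t_1,\dots,t_i]\prod_{j<i}(t-t_j),\qquad
\kappa=H+\phi R,\qquad R(t)=\frac{\kappa[t_1,\dots,t_m,t]}A .
$$
All derivatives of $\kappa$ are nonnegative on $[-1,1)$, and therefore so are
all its divided differences. Thus $R$ is nonnegative and nondecreasing, while
$H/\phi$ is nonnegative and nonincreasing on $(t_1,1]$.

Set $g=R-\langle R\rangle$. Then $\kappa-\phi g$ is a polynomial of degree at
most $m$, so $B_\kappa=B_{\phi g}$ on $\Gamma_m$. By (\ref{mu}),
$\int H=H(1)/D+\eta_m$. Hence
$$
0\le\langle R\rangle=M_m-\frac{H(1)}D-\eta_m\le M_m,
$$
and $g\ge-M_m$. On $(t_1,1)$ we have
$R=\kappa/\phi-H/\phi\le\kappa/\phi-H(1)/D$. This yields both
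$g\le\kappa/\phi$ and $g\le\kappa/\phi-M_m+\eta_m$.
\end{proof}

We shall take $J=\lceil m^2/\lambda\rceil$ with $\lambda>0$ fixed, and let
$m\to\infty$. The limit is described by
\begin{align*}
b&=\nu\int_0^\infty(1+s)^{\nu-1}e^{-\lambda s}ds,&
K(z)&=\nu E_1(z)+be^{-z},\\
\tau(z)&=\frac{(\lambda z/4)^\nu}{\Gamma(\nu+1)^2},&
M&=\theta\int_0^\infty K\,d\tau=\theta(1+b)\frac{(\lambda/4)^\nu}{\Gamma(\nu+1)},
\end{align*}
where $E_1(z)=\int_z^\infty e^{-s}ds/s$, and by the Bessel function
$$
\Lambda(r)=\Gamma(\nu+1)\Big(\frac2r\Big)^\nu J_\nu(r)
=\prod_{i\ge1}\Big(1-\frac{r^2}{j_i^2}\Big).
$$
We recall from \cite[Chapter 15]{Wa} that its zeros $j_1<j_2<\cdots$ satisfy
$j_1^2>\nu(\nu+2)$ and
$$
\sum_i j_i^{-2}=\frac1{4(\nu+1)},\qquad
\sum_i j_i^{-4}=\frac1{16(\nu+1)^2(\nu+2)} .
$$
In particular $j_1^2>4(\nu+1)$ and $\Lambda(1)\ge7/8$. The next lemma contains
all the numerical information that we need.

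\begin{lemma}\label{numbers}
For every $n\ge2$ there are $\lambda,z_0,p>0$ such that, with
$\tau_0=\tau(z_0)$ and $W(z)=\theta K(z)e^{pz}+\ln(4\tau(z))$, the following
hold.
\begin{itemize}
\item[(a)] $\lambda z_0<j_1^2$ and $\Lambda(\sqrt{\lambda z_0})^2>e^{-pz_0}$.
\item[(b)] $M<1/3$, $\tau_0<1/4$ and
$M(1-\tau_0)<\tau_0\ln\frac{e}{4\tau_0}$.
\item[(c)] $\sup_{(0,z_0]}W<0$ if $n\ge5$, and $\sup_{(0,z_0]}W<M-0.002$ if
$n\le4$.
\item[(d)] If $n\le4$, then $\lambda\le5/3$, $b<2.1$ and $j_1^2>15\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\ge8$ take $\lambda=\nu$ and $z_0=(\nu+1)/2$. For $n\le7$ take $\lambda$
and $z_0$ from the table, whose other entries are rounded.
$$
\begin{array}{c|cc|cccccr}
n&\lambda&z_0&b&M&\tau_0&M(1-\tau_0)&\tau_0\ln\frac e{4\tau_0}&W(z_0)\\ \hline
2&1/2&1.6 &2.000&0.3000&0.2000&0.2400&0.2446&0.259\\
3&1  &1.85&2.068&0.2885&0.1780&0.2372&0.2385&0.274\\
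4&5/3&1.8 &1.920&0.2535&0.1406&0.2178&0.2215&0.185\\
5&2  &2   &2.385&0.1801&0.0905&0.1638&0.1825&-0.198\\
6&5/2&2.4 &2.544&0.1442&0.0938&0.1307&0.1857&-0.273\\
7&3  &2.4 &2.696&0.1161&0.0578&0.1094&0.1425&-0.652
\end{array}
$$
In all cases
$$
p=\frac\lambda{2(\nu+1)}\Big(1+\frac{\lambda z_0}{4(\nu+1)(\nu+2)}\Big)<1 .
$$
To check the entries one needs the values of $E_1$ at
$1,\,1.6,\,1.8,\,1.85,\,2,\,2.4$. They are
$0.21938$, $0.08631$, $0.06471$, $0.06029$, $0.04890$, $0.02844$.

We always have $2\lambda z_0\le\max\{4(\nu+1),\nu(\nu+2)\}<j_1^2$. So (a)
follows from the product formula and the inequality $-\ln(1-v)<v+v^2$ for
$0<v\le1/2$. Part (d) follows from the table and from $j_1>3.8,\ 4.4,\ 5.1$ for
$n=2,3,4$ respectively.

Put $v=(1-p)z$. Differentiating $W$ and dropping a positive term, we get
\begin{equation}\label{Wprime}
zW'(z)\ge\nu-\theta(\nu+bv)e^{-v}.
\end{equation}
Thus $W$ is increasing whenever $b\le\nu$. It is also increasing for $n=2$,
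because $\frac45(1+2v)e^{-v}\le\frac85e^{-1/2}<1$. For $n=3$, (\ref{Wprime})
gives $dW/dv\ge(\frac34v-0.57)e^{-v}$. In this case $W$ is increasing for
$z\ge1$, and for $z\le1$
$$
W(z)\le W(1)+\int_0^{0.76}\Big(0.57-\frac34v\Big)e^{-v}dv<0.084+0.171<W(z_0).
$$
So the table proves (b) and (c) for $n\le7$.

Now let $\nu\ge4$. Substituting $1+s=e^v$,
$$
b=\nu\int_0^\infty e^{-\nu(e^v-1-v)}dv\le\sqrt{\pi\nu/2}\le\nu ,
$$
so $W$ is increasing. Also $E_1(z_0)\le e^{-z_0}/z_0$ and
$p\le9\nu/(16(\nu+1))$. Therefore
$$
K(z_0)e^{pz_0}\le X:=\big(2+\sqrt{\pi\nu/2}\big)e^{-(7\nu+16)/32},\qquad
\frac M{\tau_0}\le Y:=\big(1+\sqrt{\pi\nu/2}\big)\frac{\Gamma(\nu+1)}{z_0^\nu}.
$$
The quantities $X$, $Y$ and $\tau_0$ decrease with $\nu$. Indeed, by the
standard bounds
$$
\ln\Big(\nu+\frac12\Big)<\frac{\Gamma'(\nu+1)}{\Gamma(\nu+1)}
<\ln(\nu+1)-\frac1{2(\nu+1)},
$$
their logarithmic derivatives are at most $\frac18-\frac7{32}$,
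$\frac18+\ln2-\frac9{10}$ and $2-\ln8$, all of which are negative. Evaluating
at $\nu=4$ gives $X<1.14$, $Y<2.16$ and $\tau_0<0.068$, whence
$\ln(4\tau_0)<-1.3$. This proves (b) and (c).
\end{proof}

Fix $\lambda$, $z_0$ and $p$ as in Lemma \ref{numbers}.

\begin{lemma}\label{limit}
If $m$ is large and $J=\lceil m^2/\lambda\rceil$, the function $g$ of Lemma
$\ref{kernel}$ satisfies $(\ref{hyp})$.
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $m\to\infty$. We use the variable $z\ge0$ defined by
$c=e^{-z/J}$.

We first show that $b_m\to b$ and $M_m\to M$. Let $v=j/J$ with $m<j\le J$. By
(\ref{FH}), $a_j(m+1)/a_J(0)$ converges to $v^{-\nu}e^{-\lambda/v}$ locally
uniformly in $v\in(0,1]$. It is bounded by $Cv^{-\nu}e^{-\lambda/(4v)}$, because
the product in (\ref{FH}) is at most $\exp(-l^2/(2j+n))$. Hence
$$
b_m\to\nu e^\lambda\int_0^1v^{-\nu-1}e^{-\lambda/v}dv=b .
$$
Comparison with an integral gives
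$E_1(z)-1/J\le\sum_{j>J}c^j/j\le E_1(z)$. Next, $D\sim2(m/2)^n/n!$, and the
distribution of $z$ under $D\sigma$ is
\begin{equation}\label{volume}
\frac{D\,\Gamma(n)}{J\,\Gamma(\nu)^2}(1-c)^{\nu-1}c^\nu dz\le(1+o(1))\,d\tau(z).
\end{equation}
This bound is uniform in $z$, and the ratio of the two sides tends to $1$ for
each $z>0$. By dominated convergence $M_m\to M$. In particular $g\ge-1/3$ for
large $m$.

The Mehler-Heine formula \cite[Theorems 8.1.1 and 8.1.2]{Sz} shows that
$\phi/D\to\Lambda(\sqrt{\lambda z})^2$ locally uniformly in $z$, and that the
value of $z$ at $t_1$ tends to $j_1^2/\lambda$. Since $\phi$ has only real
roots, $\ln\phi$ is concave and increasing on $(t_1,1]$. Moreover
$1-t=(2+o(1))z/J$ uniformly for $z\le z_0$. Lemma \ref{numbers}(a) now gives,
for large $m$,
\begin{equation}\label{phibound}
e^{-pz}\le\phi/D\le1\qquad\mbox{for }0\le z\le z_0 .
\end{equation}

For $n\le4$ we also need to estimate $\eta_m$. Let $U_r$ be the closed cap of
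geodesic radius $r$ about $e$. Integrating (\ref{markov}) over
$x\in U_{r+2/m}$, we obtain
$$
\mu(U_r)\int_{U_{2/m}}\phi\le\sigma(U_{r+2/m})\le(1+mr/2)^n\sigma(U_{2/m}).
$$
Since $\Lambda(1)^2>3/4$, we have $\phi\ge3D/4$ on $U_{2/m}$ for large $m$. At
distance $r$ from $e$ we have $z=-J\ln\cos^2(r/2)\ge m^2r^2/(4\lambda)$. By
Lemma \ref{numbers}(d), $\mu'$ is carried by $\{z\ge15\}$, and
$$
D\mu'\{z\le Z\}\le\frac43\big(1+\sqrt{5Z/3}\big)^4\le8Z^2
\qquad\mbox{for }Z\ge15 .
$$
Integration by parts gives
$$
\eta_m\le\int_{15}^\infty8z^2\Big(\frac\nu z+b_m\Big)e^{-z}dz
\le18\cdot257\,e^{-15}<0.002 .
$$

Combining these estimates with (\ref{gbound}) and Lemma \ref{numbers}(c), we
find in every dimension a $\delta>0$ such that, for large $m$,
$$
g\le\ln\frac1{4\tau(z)}-\delta\qquad\mbox{for }0<z\le z_0 .
$$
Let $T(z)$ be the integral of $\phi$ over the cap bounded by the parallel $z$.
Under the probability measure $\phi\sigma$, the variable $T$ is uniform on
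$(0,1)$, and $g$ is a nonincreasing function of $T$. By (\ref{volume}) and
(\ref{phibound}), $T(z)\le(1+o(1))\tau(z)$ for $z\le z_0$. For $z>z_0$,
monotonicity gives $g\le\ln\frac1{4\tau_0}$. Consequently
$$
g\le\ln\frac1{4T}\qquad\mbox{whenever }T\le\tau_0 .
$$

We claim that
\begin{equation}\label{major}
\int_0^hg\,dT\le h\ln\frac e{4h}\qquad\mbox{for }0<h\le\frac14 .
\end{equation}
For $h\le\tau_0$ this follows by integration. For $h>\tau_0$ we use
$\int_0^hg\,dT=-\int_h^1g\,dT\le M_m(1-h)$, Lemma \ref{numbers}(b), and the
fact that the right side of (\ref{major}) increases with $h$.

Finally let $s\ge0$. Then $\langle(g-s)_+\rangle=\int_0^h(g-s)\,dT$ for some
$h\in[0,1]$. If $h\le1/4$, this is at most $h\ln\frac e{4h}-sh$, whose maximum
over $h$ is $e^{-s}/4$. If $h>1/4$, it is at most
$(1-h)/3-sh\le(1-s)/4\le e^{-s}/4$.
\end{proof}

We can now prove the inequalities. Let $m$ be large, $\beta=\theta D$ and
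$\rho\in\Gamma_m$. The densities $\rho^\epsilon=\exp(\epsilon\Delta)\rho$ are
smooth, positive and in $\Gamma_m$. They satisfy
$\Ent(\rho^\epsilon)\le\Ent(\rho)$ and $L(\rho^\epsilon)\to L(\rho)$, and
$\rho^\epsilon\to\rho$ almost everywhere along a sequence $\epsilon\to0$.
Lemmas \ref{entropy}, \ref{kernel} and \ref{limit}, together with Fatou's
lemma, give
\begin{equation}\label{remainder}
\Ent(\rho)-\beta L(\rho)\ge\int_{\{0<\rho<1\}}\omega(\rho)\ge0 .
\end{equation}

Suppose that the left side vanishes. Then $\{0<\rho<1\}$ is a null set. Apply
(\ref{remainder}) to $(1-\epsilon)\rho+\epsilon$. By convexity of $s\ln s$,
$$
\beta(1-\epsilon)^2L(\rho)\le(1-\epsilon)\Ent(\rho)
+\sigma\{\rho=0\}\,\epsilon\ln\epsilon .
$$
For small $\epsilon$ this forces $\sigma\{\rho=0\}=0$. So $\rho\ge1$, and
therefore $\rho=1$.

If $u\in O_m$, then $\rho=e^{nu}/\int e^{nu}$ lies in $\Gamma_m\cap L^2$, and
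$$
\ln\int e^{nu}-n\int u=n\sum_{l>m}\int\rho_lu_l-\Ent(\rho)
\le\frac1\beta Q_m(u)+\beta L(\rho)-\Ent(\rho).
$$
By (\ref{remainder}) the right side is at most $Q_m(u)/\beta$, and strictly
less unless $u$ is constant.

It remains to prove optimality. The argument works for all $n\ge2$ and
$m\ge1$. Let $\beta>D$, and choose $\delta\in(0,1)$ so that $a=(1-\delta)/D$
satisfies $a\beta>1$. Let $\chi_\epsilon\le C\epsilon^{-n}$ be smooth
probability densities supported in $U_\epsilon$. Choose a smooth $f\ge0$ with
the same mass as $\mu'$, and let $q_\epsilon$ be the sum of the components of
degrees $1,\dots,m$ of $a\chi_\epsilon+(1-\delta)f$. By (\ref{mu}), we can fix
$f$ so close to $\mu'$ in the weak topology that $|q_\epsilon|\le\delta$ for
all small $\epsilon$. Then
$$
\rho=a\chi_\epsilon+(1-\delta)f+\delta-q_\epsilon
$$
belongs to $\Gamma_m$, and $\rho-a\chi_\epsilon$ is bounded uniformly in
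$\epsilon$. Hence
$$
\Ent(\rho)\le an\ln\frac1\epsilon+O(1),\qquad
L(\rho)\ge a^2n\ln\frac1\epsilon-O(1).
$$
Thus $\Ent(\rho)-\beta L(\rho)\to-\infty$ as $\epsilon\to0$.

For the same $\rho$, put $v=\beta\sum_{l>m}n!\,\rho_l/\gamma_l$. The function
$q\mapsto\int e^{v+q}$ is coercive on the span of the harmonics of degrees
$1,\dots,m$, so it has a minimizer $q$. Its first variation says that
$u=(v+q)/n$ lies in $O_m$. We have $\int u=0$ and $Q_m(u)=\beta^2L(\rho)$.
Jensen's inequality gives
$$
\ln\int e^{nu}-\frac1\beta Q_m(u)
\ge\int\rho\,(v+q)-\Ent(\rho)-\beta L(\rho)=\beta L(\rho)-\Ent(\rho),
$$
which tends to $+\infty$. This completes the proof of Theorems \ref{th1} and
\ref{th2}.

\medskip

\begin{remark}
We expect $(\ref{dual})$ and $(\ref{primal})$ to hold for all $n\ge2$ and
$m\ge1$. We have not proved this for small $m$, nor have we removed the factor
$4/5$ on $S^2$. The proof of Lemma $\ref{entropy}$ treats each pair of points
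separately, and the remaining cases seem to require more of the geometry of the
sphere. Our results also do not decide whether $(\ref{MT})$, with the full
energy $Q_0$, holds on $O_m$ with $\alpha=1/N_m$ and $C=1$.
\end{remark}

\end{document}
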